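\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{eg}[thm]{Example}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}

\title{\scshape On the cycle double cover conjecture for infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a bridgeless graph of any cardinality has a double cover by finite cycles if it has no Petersen minor, if it has a nowhere-zero 4-flow, or if it is glued together from such graphs along a tree of cuts of size at most~3. The general case remains open. We show that it implies the Strong Cycle Double Cover Conjecture for finite graphs, and that for locally finite graphs with ends of degree at most~3 the two are equivalent. The orientable version is false for infinite graphs.
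\end{abstract}

\section{Introduction}

In July 2026, OpenAI \cite{OpenAI} proved that every finite bridgeless graph has a \emph{cycle double cover}, that is, a family of cycles containing each edge exactly twice; see \cite{Oum} for an exposition. This had been conjectured by Szekeres and by Seymour in the 1970s. The statement makes sense for infinite graphs too, where by a \emph{cycle} we always mean a finite one.

\begin{con}[The Infinite Cycle Double Cover Conjecture]\label{inf}
Every bridgeless graph, finite or infinite, has a cycle double cover.
\end{con}

If infinite circuits are allowed in the cover, then the finite theorem carries over to locally finite graphs by compactness, as Bruhn, Diestel and Stein showed \cite{BDS}. Compactness gives no control over the lengths of the members, however, and so it does not give Conjecture~\ref{inf}.

Laviolette \cite{Laviolette} reduced the conjecture to countable graphs. By a theorem of Nash-Williams \cite{NW}, it holds for graphs without odd cuts. Thomassen \cite{Thomassen} proved that every bridgeless graph has a family of cycles covering each edge at least once and at most 7 times. Very recently, Javaheri \cite{Javaheri} proved the conjecture for those infinite 2-connected plane graphs without accumulation points whose boundary has finitely many components. Such graphs have finitely many ends.

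We do not settle Conjecture~\ref{inf} in full. We prove it for several large classes, with no restriction on the number of ends, and we show that any complete proof must also resolve the following problem about finite graphs (see \cite{Goddyn}). Call a graph \emph{extendable} if each of its cycles is a member of some cycle double cover.

\begin{con}[The Strong Cycle Double Cover Conjecture]\label{strong}
Every finite bridgeless graph is extendable.
\end{con}

For dominating cycles in cubic graphs, this was recently proved by Ulyanov \cite{Ulyanov}.

\section{Overview of the results}

By a \emph{flow} on a graph $G$ we mean a map $\varphi\colon E(G)\to\Zbb_2^2$ whose values sum to zero over every finite cut. A \emph{nowhere-zero 4-flow} is a flow which never takes the value~0. Our first result extends two classical finite theorems, that of Alspach, Goddyn and Zhang \cite{AGZ} on the Petersen minor and that of Jaeger and Catlin on 4-flows (see \cite{Jaeger,Catlin}).

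\begin{thm}\label{main}
Let $G$ be a bridgeless graph of any cardinality. If $G$ has no Petersen minor, or has a nowhere-zero 4-flow, then every finite family of edge-disjoint cycles of $G$ extends to a cycle double cover.
\end{thm}

In particular, this removes the hypotheses on accumulation points and on the boundary from Javaheri's theorem. For cubic graphs we can allow the flow to have some zeros.

\begin{thm}\label{zeros}
Let $G$ be a connected cubic graph with a flow whose set of zeros is finite and includes no cut of odd size. Then $G$ has a cycle double cover.
\end{thm}

By the 8-flow theorem \cite{Jaeger}, every finite bridgeless cubic graph has such a flow. So Theorem~\ref{zeros} includes the finite theorem, whose main lemma we use.

For finite graphs, cuts of size 2 or 3 are harmless, since covers of the two sides can always be glued together. Along an infinite tree of such cuts, the gluing may produce infinite members. We show how to prevent this. Tree-cut decompositions and their torsos are defined in Section~\ref{prelims}.

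\begin{thm}\label{tree}
Let $G$ be a connected bridgeless graph with a tree-cut decomposition of adhesion at most 3. If every torso is extendable, then so is $G$.
\end{thm}

By Theorem~\ref{main}, this applies whenever each torso has no Petersen minor or has a nowhere-zero 4-flow. One might expect to need only that each torso has some cycle double cover. Our last theorem shows that prescribing a cycle cannot be avoided.

\begin{thm}\label{force}
For every connected bridgeless graph $H$ and every cycle $C$ of $H$ there is a connected bridgeless graph $G(H,C)$ with the following property: if $G(H,C)$ has a cycle double cover, then $H$ has one containing $C$. If $H$ is finite, then $G(H,C)$ is locally finite and all its ends have degree at most~2.
\end{thm}

Thus Conjecture~\ref{inf} is equivalent to the assertion that every bridgeless graph is extendable. Theorems \ref{tree} and \ref{force} together determine the exact strength of the conjecture for ends of small degree.

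\begin{cor}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item The Strong Cycle Double Cover Conjecture for finite graphs.
\item Every connected locally finite bridgeless graph whose ends all have degree at most 3 has a cycle double cover.
\item Every connected locally finite bridgeless graph whose ends all have degree at most 2 has a cycle double cover.
\end{enumerate}
\end{cor}

A cycle double cover is \emph{orientable} if its members can be directed so that each edge is traversed once in each direction. Every finite bridgeless graph is conjectured to have one (see \cite{Oum}), and in the planar case the face boundaries provide it.

\begin{cor}\label{orient}
There is a countable planar bridgeless cubic graph with no orientable cycle double cover.
\end{cor}

\section{Overview of the proofs}

In each of the positive results we close up unfinished cycles one at a time. The work lies in making sure that this never prevents us from closing up the others later.

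When there is no Petersen minor, we remove one cycle at a time, in the greedy manner of \cite{NW,Thomassen}, taking care not to create a bridge. Only finitely many edges are in danger of becoming bridges, so a suitable cycle can be found in a finite subgraph.

When there is a 4-flow, we have a double cover by four edge sets, whose components may be infinite. Taking the symmetric difference of all four with one set $Y$ gives another double cover. This is the standard way to prescribe an even subgraph in the finite case \cite{Catlin}. We build $Y$ in finite steps, attending to each of the four sets in turn.

For Theorem~\ref{tree}, we work outwards from the root of the decomposition tree. At most three unfinished cycles enter any branch. We promise to close one of them along a particular finite path, and we hand this promise on to the smaller branches which the path visits. Once a promise has run out, we make a new one to the oldest unfinished cycle. The device of passing promises along a tree of small separations was used for matroids by Bowler and Carmesin \cite{BC}.

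For Theorem~\ref{force}, we arrange copies of $H$ along a tree so that a cycle which enters a copy must either follow $C$ or go on into a further copy.

The paper is organised as follows. Section~\ref{prelims} contains the background we need. We prove Theorems \ref{main} and \ref{zeros} in Sections \ref{petersen} and \ref{flows}, Theorem~\ref{tree} in Section~\ref{trees}, and the remaining results in Section~\ref{forcing}.

\section{Preliminaries}\label{prelims}

Our terminology follows \cite{Diestel}. Graphs may have loops and parallel edges. We often identify a cycle with its edge set. For a set $X$ of vertices, the \emph{cut} $\delta(X)$ is the set of edges with exactly one endvertex in $X$. A graph is bridgeless if and only if each of its edges lies on a cycle.

For a finite edge set $J$, we write $\partial J$ for the set of vertices of odd degree in $J$, and we call $J$ \emph{even} if $\partial J=\emptyset$. For every vertex set $X$ we have
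\begin{equation}\label{parity}
|J\cap\delta(X)|\equiv|\partial J\cap X| \pmod 2.
\end{equation}
Every finite even set is a disjoint union of cycles.

\begin{lem}\label{join}
If a finite vertex set $U$ meets each component of a graph in an even number of vertices, then there is a finite edge set $J$ with $\partial J=U$.
\end{lem}
\begin{proof}
Pair up the vertices of $U$ within the components, join each pair by a path, and take the symmetric difference of these paths.
\end{proof}

We shall rely on the following three results.

\begin{thm}[\cite{AGZ}]\label{agz}
Let $K$ be a finite graph with no Petersen minor. Let $p$ assign non-negative integers to the edges of $K$ so that every cut has even total weight and no edge carries more than half the weight of a cut containing it. Then there is a family of cycles containing each edge $e$ exactly $p(e)$ times.
\end{thm}

\begin{thm}[\cite{Laviolette}]\label{lav}
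Every graph $G$ can be decomposed into edge-disjoint connected countable subgraphs such that every finite bond of one of these subgraphs is a bond of $G$.
\end{thm}

\begin{lem}[\cite{OpenAI}, see also \cite{Oum}]\label{lift}
Let $f$ be a nowhere-zero $\Zbb_2^3$-flow on a finite loopless cubic graph. Then each edge $e$ can be given a label of the form $\{p_e,\,p_e+f(e)\}\se\Zbb_2^3$ so that, at every vertex, each element of $\Zbb_2^3$ occurs in an even number of the three labels.
\end{lem}

Lemma~\ref{lift} extends to arbitrary finite graphs in the usual way. Loops may be labelled arbitrarily and deleted, and vertices of degree 2 may be suppressed. At a vertex of degree at least 4, take two incident edges. If they have the same value, split them off. Otherwise move them to a new vertex, joined to the old one by an edge carrying their sum. Repeating these steps leads to a loopless cubic graph, possibly empty, and its labels pull back to the original graph. By \eqref{parity}, each element of $\Zbb_2^3$ then occurs an even number of times in every cut.

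\subsection{Tree-cut decompositions}

\begin{dfn}
Let $G$ be a connected bridgeless graph. A \emph{tree-cut decomposition} of $G$ consists of a tree $T$ and disjoint, possibly empty, sets $V_t$, one for each node $t$, whose union is $V(G)$. Each edge of $T$ divides the nodes into two classes, and so induces a cut of $G$. The decomposition has \emph{adhesion at most 3} if each of these cuts has size 2 or~3.

For a node $t$, each component of $T-t$ determines a set of vertices of $G$. The \emph{torso} $G_t$ is obtained by identifying each of these sets to a single \emph{virtual vertex} and deleting the edges inside it. The \emph{trace} of an edge set in $G_t$ is its intersection with $E(G_t)$.
\end{dfn}

Torsos are bridgeless. If the adhesion is at most 3, then both sides of each induced cut are connected, because each component of a side is incident with at least two edges of the cut. Also, a cycle meets each of these cuts in 0 or 2 edges. So the trace of a cycle is empty or a cycle, and the nonempty traces of a cycle double cover of $G$ form a cycle double cover of $G_t$.

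An end of a locally finite graph has \emph{degree at most $k$} if for every finite vertex set $S$ there is a set $X$, disjoint from $S$ and containing a tail of every ray in that end, with $|\delta(X)|\leq k$.

\begin{lem}\label{decomp}
Let $G$ be a connected locally finite bridgeless graph whose ends all have degree at most 3. Then $G$ has a tree-cut decomposition of adhesion at most 3 with finite torsos.
\end{lem}
\begin{proof}
Call a vertex set $Y$ \emph{small} if $|\delta(Y)|\leq3$. Let $X$ be a vertex set with $\delta(X)$ finite, and let $S$ be a nonempty finite vertex set containing all endvertices of the edges of $\delta(X)$. We claim that there are finitely many disjoint nonempty small subsets of $X\sm S$ which cover all but finitely many vertices of $X$.

Each end whose rays have tails in $X$ has a small set $Y$ avoiding $S$ as in the definition. We may replace $Y$ by $Y\cap X$, as $\delta(Y\cap X)\se\delta(Y)$. By the compactness of the end compactification, finitely many of these sets cover all but finitely many vertices of $X$. Suppose that two of them, $Y$ and $Y'$, meet. Since
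\[
|\delta(Y\sm Y')|+|\delta(Y'\sm Y)|\leq|\delta(Y)|+|\delta(Y')|\leq 6,
\]
we may assume that $Y\sm Y'$ is small, and replace $Y$ by it. This preserves the union and reduces the number of intersecting pairs. Repeating this and discarding empty sets proves the claim.

Enumerate the vertices as $v_0,v_1,\ldots$ and give the root the set $V(G)$. Given a node $t$ at depth $n$ with set $X$, apply the claim with $S$ containing $v_0,\ldots,v_n$. The resulting small sets are those of the children of $t$, and $V_t$ is the finite remainder of $X$. Each vertex lies in exactly one $V_t$, and the decomposition is as required.
\end{proof}

\section{Graphs with no Petersen minor}\label{petersen}

A map $p\colon E(G)\to\{0,1,2\}$ is \emph{good} if the edges of weight 1 form a finite even set and the subgraph $G_p$ formed by the edges of positive weight is bridgeless.

\begin{lem}\label{bridges}
If $G$ is bridgeless and $A$ is a finite set of edges, then $G-A$ has only finitely many bridges.
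\end{lem}
\begin{proof}
A bridge $g$ of $G-A$ lies on a cycle of $G$, which must meet $A$. So $g$ lies on a path in $G-A$ between two endvertices of edges of $A$, and hence on every path in $G-A$ between these two vertices. There are only finitely many such pairs of vertices.
\end{proof}

\begin{lem}\label{remove}
Let $G$ have no Petersen minor, let $p$ be good and let $e$ be an edge of $G_p$. Then there is a cycle $D$ of $G_p$ through $e$ such that $p-1_D$ is good.
\end{lem}
\begin{proof}
Let $O$ be the set of edges of weight 1. Let $B$ be the set of edges which are bridges of $G_p-A$ for some $A\se O$. By Lemma~\ref{bridges}, $B$ is finite. Choose a cycle of $G_p$ through each edge of $O\cup B\cup\{e\}$, and let $K$ be the union of these cycles.

The graph $K$ is finite and bridgeless, and it includes the even set $O$. So every cut of $K$ has even weight and no cut of $K$ consists of a single edge. As all weights in $K$ are 1 or 2, no edge carries more than half the weight of a cut. By Theorem~\ref{agz}, there is a family of cycles in $K$ covering each edge according to its weight. Let $D$ be a member containing $e$.

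The edges of weight 1 under $p-1_D$ form the finite even set $O\sd D$. Those of positive weight form $G_p-A$, where $A=O\cap D$. Any bridge of $G_p-A$ would lie in $B$, and so would be an edge of $K-A$. But every edge of $K-A$ lies on one of the remaining members of the family, and these avoid $A$. So there is no such bridge.
\end{proof}

\begin{cor}\label{countablepet}
Theorem~\ref{main} holds for countable graphs with no Petersen minor.
\end{cor}
\begin{proof}
Let $\Ccal$ be the given family. Start with the good map which is 1 on $\bigcup\Ccal$ and 2 elsewhere. Enumerate the edges, and repeatedly apply Lemma~\ref{remove} to the first edge of positive weight. Each edge reaches weight 0 after finitely many steps. So the cycles removed, together with $\Ccal$, form a cycle double cover.
\end{proof}

\section{Flows}\label{flows}

The following lemma is used for both of our results on flows.

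\begin{lem}\label{four}
Let $G$ be a countable graph, and let $H_0,\ldots,H_3$ be edge sets such that each edge lies in exactly two of them. Let $U_0,\ldots,U_3$ be finite vertex sets such that
\begin{equation}\label{hyp}
|H_i\cap\delta(X)|\equiv|U_i\cap X|\pmod 2
\end{equation}
for each $i$ and each $X$ with $\delta(X)$ finite. Then there is an edge set $Y$ such that each $H_i\sd Y$ is the disjoint union of a finite set $J_i$ with $\partial J_i=U_i$ and a family of cycles.

If $H_0$ and $U_0$ are empty, then any given finite even set can be taken as $J_0$.
\end{lem}

Note that for any $Y$ the four sets $H_i\sd Y$ again contain each edge exactly twice.

\begin{proof}
A \emph{state} is a pair $(A,y)$ of finite edge sets with $y\se A$, such that $y$ meets every cut included in $A$ in an even number of edges. We think of $A$ as the set of edges already decided and of $y$ as $Y\cap A$.

For any finite $y\se A$, put $y_i=(H_i\cap A)\sd y$. By \eqref{parity} and \eqref{hyp}, if $\delta(X)\se A$ then
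\begin{equation}\label{state}
|y\cap\delta(X)|\equiv|(\partial y_i\sd U_i)\cap X|\pmod 2 .
\end{equation}

Let $(A,y)$ be a state, let $i\in\{0,1,2,3\}$ and let $e$ be an edge. We claim that there is a state $(A',y')$ with $A\cup\{e\}\se A'$, $y'\cap A=y$ and $\partial y'_i=U_i$. By \eqref{state}, the set $\partial y_i\sd U_i$ meets each component of $G-A$ in an even number of vertices. By Lemma~\ref{join}, it is equal to $\partial J$ for some finite set $J$ of edges outside $A$. Put
\[
A'=A\cup J\cup\{e\},\qquad y'=(H_i\cap A')\sd(y_i\cup J).
\]
Then $y'\cap A=y$ and $y'_i=y_i\cup J$, so $\partial y'_i=U_i$. By \eqref{state} applied to $A'$ and $y'$, this pair is a state. This proves the claim.

Start from a state $(A_0,A_0)$, where $A_0$ is any finite even set. Apply the claim repeatedly, treating every edge at least once and every index infinitely often. Let $Y$ be the union of the sets $y$ obtained. For fixed $i$, the stages at which $\partial y_i=U_i$ give an increasing sequence of finite sets $y_i$ with union $H_i\sd Y$. Let $J_i$ be the first of these. The difference of any two consecutive ones is finite and even, and so is a disjoint union of cycles.

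If $H_0$ and $U_0$ are empty, then the initial state already has $\partial y_0=U_0$, and so $J_0=A_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Ccal$ be the given family. Suppose first that $G$ is countable. By Corollary~\ref{countablepet}, we may assume that $G$ has a nowhere-zero 4-flow $\varphi$. Let $\lambda_1,\lambda_2,\lambda_3$ be the nonzero linear maps $\Zbb_2^2\to\Zbb_2$. Put
\[
H_0=\emptyset,\qquad H_i=\{e\mid\lambda_i(\varphi(e))=1\}\quad(i=1,2,3).
\]
Each edge lies in exactly two of these sets, and each of them meets every finite cut in an even number of edges. Apply Lemma~\ref{four} with all $U_i$ empty and with $J_0=\bigcup\Ccal$. Decomposing $J_0$ as $\Ccal$, and the other $J_i$ into cycles arbitrarily, gives the desired cover.

In general, we may assume that $G$ is simple, since subdividing edges affects neither the hypotheses nor the conclusion. Decompose $G$ as in Theorem~\ref{lav}. A finite cut of one of the pieces is a disjoint union of bonds of that piece, and hence of finite bonds of $G$. So each piece is bridgeless, and any flow on $G$ restricts to a flow on it. These two properties pass to unions of finitely many pieces. Merge the finitely many pieces which contain edges of $\bigcup\Ccal$, and apply the countable case to the merged piece and to each of the others.
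\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeros}]
Let $\varphi$ be the flow and $M$ its set of zeros. For each component $Q$ of $G-M$, the cut $\delta(V(Q))$ is included in $M$, and so has even size. By \eqref{parity} and Lemma~\ref{join}, we can therefore extend $M$ to a finite even set $Z$. The map $f=(\varphi,1_Z)$ into $\Zbb_2^3$ is nowhere zero and sums to zero over every finite cut.

For any finite vertex set $S$, contracting each component of $G-S$ gives a finite graph on which $f$ is a nowhere-zero flow. Any finitely many finite cuts of $G$ are cuts of one such graph. So by Lemma~\ref{lift}, the remark after it and compactness, we can give each edge $e$ of $G$ a label $\{p_e,\,p_e+f(e)\}$ so that each of the sets
\[
H_s=\{e\mid s\text{ belongs to the label of }e\},\qquad s\in\Zbb_2^3,
\]
meets every finite cut in an even number of edges.

Call the two cosets of $\Zbb_2^2\times\{0\}$ \emph{layers}. The label of an edge outside $Z$ lies within one layer. If two edges outside $Z$ meet at a vertex, then the third edge there is also outside $Z$. The three labels at that vertex are then the three pairs from a set of size 3, and so lie in the same layer. Thus for each of the finitely many components $Q$ of $G-Z$ there is a layer $\Gamma_Q$ including all labels of edges of $Q$.

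Fix $Q$, and put $U_s=\partial(H_s\cap Z)\cap V(Q)$. If $s\notin\Gamma_Q$, then $H_s$ has no edge in $Q$. As $H_s$ has even degree at every vertex, $U_s$ is then empty. For $s\in\Gamma_Q$, the sets $H_s\cap E(Q)$ and $U_s$ satisfy \eqref{hyp} in $Q$. Indeed, if $X\se V(Q)$ has a finite cut in $Q$, then its cut in $G$ consists of that cut and some edges of $Z$, and meets $H_s$ evenly; now use \eqref{parity} for $H_s\cap Z$.

Apply Lemma~\ref{four} in each $Q$, and replace the four sets $H_s\cap E(Q)$ by the new ones. Each edge is still covered twice. For each $s$, the union of $H_s\cap Z$ with the finitely many sets $J_s$ is finite and even, and the rest of the new $H_s$ is a disjoint union of cycles. So we obtain a cycle double cover.
\end{proof}

\section{Trees of small cuts}\label{trees}

The aim of this section is to prove Theorem~\ref{tree}. We fix $G$, a decomposition $(T,(V_t))$ as in that theorem, and a cycle $C$ of $G$. We root $T$ at a node $t_0$ such that $V_{t_0}$ contains a vertex of $C$.

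For a node $t$, let $X_t$ be the union of the sets $V_u$ over $t$ and its descendants~$u$. For $t\neq t_0$, let $G^t$ be obtained from $G$ by identifying all vertices outside $X_t$ to one vertex $r_t$ and deleting the edges between them. We also regard $r_t$ as a virtual vertex of $G_t$.

\begin{dfn}
A \emph{promise} at a node $t\neq t_0$ is a cycle of $G^t$ through $r_t$. The promise at $t_0$ is $C$. Let $D$ be a promise at $t$, and let $u$ be a child of $t$ such that $D$ has a vertex in $X_u$. Then $D$ meets $\delta(X_u)$ in exactly two edges, so the edges of $D$ with an endvertex in $X_u$ form a promise at $u$. We say that $u$ \emph{inherits} this promise.
\end{dfn}

The trace in $G_t$ of a promise at $t$ is a cycle. In any cycle double cover, a vertex of degree 3 lies on three members, one for each pair of its edges, and a vertex of degree 2 lies on two members, each using both its edges. So if $t$ is a child of $s$, and we have cycle double covers of $G_s$ and $G_t$, then the members meeting $\delta(X_t)$ in one cover can be matched with those in the other so that matched members use the same two edges of this cut.

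\begin{constr}\label{threads}
By recursion on the depth of $t$, we choose a promise $D_t$ at $t$ and a cycle double cover $\Dcal_t$ of $G_t$ containing the trace of $D_t$. Such a cover always exists, since $G_t$ is extendable. We mark one member of $\Dcal_t$ equal to this trace. If $t$ has a parent $s$, then we also choose a matching as above between $\Dcal_s$ and $\Dcal_t$, whose pairs we call \emph{links}.

The members of $\Dcal_s$ which meet $\delta(X_t)$ are the \emph{strands} entering $t$. The \emph{birth} of a strand is the least depth of a node which can be reached from it by following links. This is already determined when we come to treat $t$.

If $t$ inherits a promise from $D_s$, then we take this as $D_t$, and we link the marked members of $\Dcal_s$ and $\Dcal_t$. Otherwise we choose a strand entering $t$ of least birth. Since $G[X_t]$ is connected, there is a promise at $t$ which uses the same two edges of $\delta(X_t)$ as this strand. We take such a promise as $D_t$, and we link the chosen strand to the marked member of $\Dcal_t$. In either case we then complete the matching.
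\end{constr}

A \emph{thread} is a connected component of the graph whose vertices are the members of all the $\Dcal_t$ and whose edges are the links. Each member has at most one link along each edge of $T$, and $T$ is a tree. So a thread has at most one member at each node, and the nodes at which it has members form a subtree. This subtree is locally finite, since each member is a finite cycle. The \emph{birth} of a thread is the least depth of one of its nodes.

\begin{lem}\label{kept}
The thread containing the marked member of $\Dcal_t$ has members at only finitely many descendants of $t$.
\end{lem}
\begin{proof}
The marked member at $t$ is linked to a member at a child $u$ precisely when $D_t$ has a vertex in $X_u$. In that case $u$ inherits its promise, and the link goes to the marked member at $u$. By induction, the thread has a member at a descendant $u$ of $t$ only if $D_t$ has a vertex in $X_u$. Each of the finitely many vertices of $D_t$ lies in $X_u$ for only finitely many $u$.
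\end{proof}

\begin{lem}\label{finite}
Every thread is finite.
\end{lem}
\begin{proof}
Suppose that some thread, of birth $m$, is infinite. By K\"onig's Infinity Lemma, there is a ray $t_0t_1t_2\ldots$ in $T$ such that this thread has a member at $t_n$ for all $n\geq m$.

For $n>m$, let $S_n$ be the set of threads of birth at most $m$ which have a member at $t_n$. Any such thread has members at all of $t_m,\ldots,t_n$, and so contains a strand entering $t_n$. Hence $1\leq|S_n|\leq3$ and $S_{n+1}\se S_n$. So there is some $N>m$ such that $S_n=S_N$ for all $n\geq N$.

The promise $D_{t_N}$ has a vertex in $X_{t_n}$ for only finitely many $n$. So there is some $n>N$ such that $t_n$ inherits no promise. The strand chosen at $t_n$ has least birth, and so its thread belongs to $S_n$. By Lemma~\ref{kept}, that thread does not belong to $S_{n'}$ for large $n'$. This contradicts the choice of $N$.
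\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}]
For a thread $\theta$, let $E_\theta$ be the union of the edge sets of its members. By Lemma~\ref{finite}, this set is finite.

An edge $e$ of $G$ with endvertices in $V_s$ and $V_t$ appears in precisely the torsos on the path from $s$ to $t$ in $T$. In each of these it lies in two members of the cover, and along the path these members are linked to one another. So $e$ lies in $E_\theta$ for exactly two threads $\theta$. Moreover, each of these threads has a member containing $e$ at every node of the path.

It follows that the degree in $E_\theta$ of a vertex $v\in V_t$ is its degree in the member of $\theta$ at $t$, or 0 if there is no such member. So each $E_\theta$ is even, and decomposing these sets into cycles gives a cycle double cover of $G$.

Finally, the members of the thread through the marked member at $t_0$ are exactly the nonempty traces of $C$. For this thread we have $E_\theta=C$.
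\end{proof}

\section{Forcing a cycle into the cover}\label{forcing}

\begin{constr}\label{trap}
Let $H$ be a connected bridgeless graph and $C$ a cycle of $H$. By subdividing, we may assume that $H$ has no loops. Fix an edge $e=ab$ of $C$, and let $F=E(H)\sm C$.

Let $T$ be the tree of finite sequences of elements of $F$, rooted at the empty sequence. For each node $t$ take a copy $H_t$ of $H$, and write $x_t$ for the copy in $H_t$ of a vertex or edge $x$. For each $t$ and each $f=uv\in F$, delete the edges $f_t$ and $e_{tf}$, and add the edges $u_ta_{tf}$ and $v_tb_{tf}$. The resulting graph is $G(H,C)$.
\end{constr}

\begin{proof}[Proof of Theorem~\ref{force}]
Write $G=G(H,C)$. Let $G_n$ be the graph obtained in the same way from the copies of depth at most $n$, where the edges $f_t$ at depth $n$ are kept.

The graph $G_{n+1}$ arises from $G_n$ by replacing some edges $f_t$ by copies of $H-e$, each attached by two edges. Each of these copies contains the path $C-e$ from $a$ to $b$. So $G_{n+1}$ and $G$ both contain a subdivision of $G_n$. A cycle of $H_{tf}$ through $e_{tf}$ can be combined with a cycle of $G_n$ through $f_t$ to give a cycle of $G_{n+1}$. By induction, every $G_n$ is connected and bridgeless, and hence so is $G$.

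The sets $V(H_t)$ form a tree-cut decomposition of $G$ in which all induced cuts have size 2. The torso at $t$ is $H$ with the edges of $F$ subdivided, and with $e$ subdivided too unless $t$ is the root. If $H$ is finite, then $G$ is locally finite, and these cuts show that all its ends have degree at most~2.

Now let $\Dcal$ be a cycle double cover of $G$. Let $D$ be a member through the edge $e$ of the root copy. Since $D$ is finite, there is a node $t$ of greatest depth such that $D$ has a vertex in $H_t$. The traces of $\Dcal$ at $t$ give a cycle double cover of $H$. In this cover, the trace of $D$ is a cycle which contains $e$ and avoids $F$. So it is $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{equiv}]
The first statement implies the second by Lemma~\ref{decomp} and Theorem~\ref{tree}. The second clearly implies the third. The third implies the first by Theorem~\ref{force}, applied to the components of a finite bridgeless graph.
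\end{proof}

\begin{proof}[Proof of Corollary~\ref{orient}]
Let $H$ be the complete graph on $\{1,2,3,4\}$, and let $C$ be the cycle $1234$. The graph $G=G(H,C)$ is countable, bridgeless and cubic. Each $G_n$ is planar, so all finite subgraphs of $G$ are planar, and hence so is $G$.

The traces of an orientable cover form an orientable cover. So if $G$ had an orientable cycle double cover, then by the proof of Theorem~\ref{force} there would be one of $H$ containing $C$.

At each vertex of $H$, the three members of a cover use the three different pairs of edges. So the members other than $C$ alternate between edges of $C$ and diagonals, and one of them is the cycle $1243$. We may assume that $C$ is directed from 1 to 2 and from 3 to 4. Then $1243$ must be directed from 2 to 1 and from 4 to 3, which is impossible.
\end{proof}

\begin{eg}
The Petersen graph $P$ is extendable (see \cite{BGHM}). So for any cycle $C$ of $P$, Theorem~\ref{tree} gives a cycle double cover of $G(P,C)$. This cubic graph has uncountably many ends, and every neighbourhood of every end contains a Petersen minor. Every flow on it has a zero in each torso, and so has infinitely many zeros. Thus it is covered by neither Theorem~\ref{main} nor Theorem~\ref{zeros}.
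\end{eg}

\section{Concluding remarks}

The proof of Theorem~\ref{tree} depends on the fact that all covers look the same on a cut of size at most 3. A cut of size 4 can be crossed in several different patterns, and a single cycle may cross it four times. A promise would then have to record the pattern as well as a path, and we do not know whether such promises can always be kept.

Lemma~\ref{remove} makes sense for arbitrary graphs, but it is false without the hypothesis on minors: give weight 1 to a 2-factor of the Petersen graph and weight 2 to the other edges. A proof of Conjecture~\ref{inf} by removing one cycle at a time would have to steer clear of such weightings.

Finally, Theorem~\ref{force} shows that Conjecture~\ref{inf} is at least as strong as Conjecture~\ref{strong}. We do not know whether the converse implication, which Corollary~\ref{equiv} gives for ends of degree at most 3, holds in general.

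\end{document}
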